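\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbb U}
\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Tc}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Brownian excursions seen through a small window]{The law of a point process of Brownian excursions is determined by the law of a very small part of its trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the law of the trace of a point process of Brownian excursions on a connected compact set determines the law of the process if and only if no two different positive harmonic functions agree on that set. This criterion fails for some sets with two components.
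\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Main result and outline of the proof}

Let $\U$ be the open unit disk. For distinct $x,y\in\partial\U$, let $P_{x,y}$ be the law of the Brownian excursion from $x$ to $y$ in $\U$. A \emph{point process of Brownian excursions} is built in two steps. One first samples a countable family $\Cc=(\{x_i,y_i\})$ of unordered pairs of distinct boundary points. The law of $\Cc$ need not be Poissonian, and pairs may be repeated. We only require that
\[
X:=\sum_i|x_i-y_i|^2<\infty\qquad\text{almost surely.}
\]
Given $\Cc$, one then samples independent unoriented excursions with laws $P_{x_i,y_i}$. The \emph{trace} $\Tc$ is the closure of their union. No moment of $X$ is assumed to be finite. Its finiteness is needed, because $\Tc$ would be the whole closed disk on the event $\{X=\infty\}$.

Qian and Werner \cite[Proposition 1]{QW18} proved that the law of $\Tc$ determines the law of $\Cc$. We ask how much of the trace one really has to see. A compact set $S\subset\U$ will be called a \emph{window}. It is \emph{determining} if two point processes of Brownian excursions that give the same law to $\Tc\cap S$ always give the same law to $\Cc$.

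A \emph{nodal set} is a set of the form $\{h=h'\}$, where $h$ and $h'$ are two different positive harmonic functions in $\U$. We say that $S$ is \emph{covered} by a set $Z$ if $S\setminus Z$ is polar.

\begin{theorem}\label{main}
Let $S\subset\U$ be compact.
\begin{enumerate}
\item[(i)] If $S$ is covered by a nodal set, then it is not determining.
\item[(ii)] If $S$ is not covered by a finite union of nodal sets, then it is determining.
\item[(iii)] If $S$ is connected, then it is determining if and only if it is not covered by a nodal set.
\item[(iv)] There is a union of two disjoint circular arcs that is not covered by a nodal set and is not determining.
\end{enumerate}
\end{theorem}

Here are some examples. Every compact set of Hausdorff dimension greater than $1$ is determining, even if it is totally disconnected. By the maximum principle, so is every Jordan curve, and by analytic continuation, so is every arc of a circle contained in $\U$. These sets can be as small as one likes. On the other hand, a straight segment is never determining. The union of two segments that start from the origin at an angle $\theta$ is determining if and only if $\theta/\pi$ is irrational, as one sees by expanding harmonic functions in polar coordinates.

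The theorem leaves one class of windows unclassified: the disconnected ones that are covered by finitely many nodal sets but not by a single one. Both behaviours occur in this class, by (iv) and because a window that contains a determining one is determining. If one considers only Poisson point processes, the criterion in (iii) is correct for all windows (Section~\ref{comments}).

The argument of \cite{QW18} confines the trace to thin tubes and uses cut points to count their crossings. It recovers the law of the first and last visits of the excursions to a disk from the trace in that disk, and then lets the disk grow to $\U$. Our windows may have empty interior, and we proceed differently.

We first condition the trace to avoid a piece of $S$. This gives $X$ an exponential moment, so that it is enough to find the factorial moment measures of $\Cc$. In Section~\ref{hitting}, we compute the asymptotic probability that the trace hits $n$ tiny pieces of $S$. For two pieces near $z$ and $w$, it is proportional to
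\[
2G_0(z,w)F_1(z,w)+F_2(z,z,w,w).
\]
Here $G_0$ is a Green's function, and $F_k$ is an analytic function that encodes the $k$-th factorial moment measure. The first term accounts for one excursion hitting both pieces, and the second for two different excursions. The logarithmic singularity of $G_0$ allows us to tell such terms apart. Section~\ref{induction} turns this observation into an induction on $k$, and Section~\ref{positive} deduces (ii) and the sufficiency part of (iii). Statements (i) and (iv) are proved in Section~\ref{negative}.

\subsection*{A consequence, and earlier work}

The result of \cite{QW18} was motivated by the decomposition of Brownian loop-soup clusters in \cite{QW19}. At the critical intensity, Dynkin's isomorphism gives the law of the occupation measure of the excursions away from the boundary of a cluster, and \cite{QW18} then shows that these excursions form a Poisson point process (see \cite{LQW} for further developments). At subcritical intensities, their mean measure has been computed by Enguehard \cite{Eng}, but their law is not known. Theorem~\ref{main} shows that such identifications can be made locally.

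\begin{corollary}
Let $\ell$ be the total occupation measure of a point process of Brownian excursions, and let $B\subset\U$ be any open disk. The numbers $\Eb[\exp(-\int V\,d\ell)]$, for smooth $V\ge0$ with compact support in $B$, determine the law of $\Cc$.
\end{corollary}

Indeed, these numbers determine the law of the restriction of $\ell$ to $B$, whose support in $B$ is $\Tc\cap B$.

The use of avoidance events and of an induction on the number of excursions has a counterpart in \cite{QW18}. The expansion in Section~\ref{hitting} is a form of Kac's moment formula \cite{FP}, combined with classical estimates on hitting small sets (see \cite{LG}). Cai \cite{Cai} has recently used moments of Green's functions for a different uniqueness problem, that of recovering the law of a random set after it has been decorated by a loop-soup.

\section{Preliminaries}\label{prelim}

We use the kernels
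\[
G(z,w)=\log\Big|\frac{1-z\bar w}{z-w}\Big|,\qquad
H(z,x)=\frac{1-|z|^2}{|z-x|^2},\qquad
K(x,y)=\frac2{|x-y|^2}.
\]
Thus $H$ is the inward normal derivative of $G$, and $K$ is that of $H$. For finite signed measures $\alpha$ on $\partial\U$ and $\eta$ in $\U$, we write $H\alpha=\int H(\cdot,x)\alpha(dx)$ and $G\eta=\int G(\cdot,w)\eta(dw)$. By Herglotz's theorem, the nodal sets are exactly the zero sets of the functions $H\alpha$ with $\alpha\ne0$. The uniform probability measure on $\partial\U$ is denoted by $\lambda$.

Let $A\subset\U$ be compact, and let $D_A$ be the component of $\U\setminus A$ adjacent to $\partial\U$. Let $G_A$ be the Green's function of $D_A$, and define $H_A$ and $K_A$ by taking normal derivatives on $\partial\U$. The following facts are classical (see \cite{LW,PS}).
\begin{itemize}
\item An excursion from $x$ to $y$ avoids $A$ with probability $K_A(x,y)/K(x,y)$, which is bounded below by a positive constant depending only on $A$. Given this event, it is an excursion in $D_A$. The probability that the latter visits given compact subsets of $D_A$ in a given order is the limit, as $z\to x$, of the same probability for the $H_A(\cdot,y)$-transform of Brownian motion started from $z$.
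\item There is a positive measure $\eta_x$ on $A$ (the balayage measure) such that $G\eta_x=H(\cdot,x)-H_A(\cdot,x)$ in $D_A$, and $G\eta_x=H(\cdot,x)$ on $A$ outside a polar set. Its potential is bounded uniformly in $x$, and it does not charge polar sets. Its mass is the integral of $H(\cdot,x)$ against the equilibrium measure of $A$.
\end{itemize}
Taking a normal derivative at $y$ in the second fact gives
\[
R_A(x,y):=K(x,y)\,P_{x,y}(\text{hit }A)=\int H(w,y)\,\eta_x(dw).
\]
This function is symmetric. With $\eta_\alpha=\int\eta_x\,\alpha(dx)$, we get
\begin{equation}\label{energy}
R_A(\alpha,\beta):=\iint R_A\,d\alpha\,d\beta=\int H\beta\,d\eta_\alpha=\int H\alpha\,d\eta_\beta .
\end{equation}
Since $H$ is bounded above and below on $A\times\partial\U$, we also get, for non-polar $A$,
\begin{equation}\label{square}
c|x-y|^2\le P_{x,y}(\text{hit }A)\le C|x-y|^2 .
\end{equation}
In particular, only finitely many excursions meet $A$, and
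\[
\Pb(\Tc\cap A=\emptyset)=\Eb\Big[\prod_i\frac{K_A(x_i,y_i)}{K(x_i,y_i)}\Big]>0 .
\]
These probabilities, for all compact $A\subset S$, characterize the law of $\Tc\cap S$.

Let $q$ be a finite positive measure on $(\partial\U)^2$ that does not charge the diagonal. If $\Cc$ is a Poisson point process of intensity $Kq$ (in which we forget the order within the pairs), then $\Eb[X]$ is twice the mass of $q$, and
\begin{equation}\label{poisson}
\Pb(\Tc\cap A=\emptyset)=\exp\Big(-\int R_A\,dq\Big).
\end{equation}

\medbreak
We write $S^*$ for the set of points all of whose neighbourhoods meet $S$ in a non-polar set. It is compact and has no isolated point, and $S\setminus S^*$ is polar. If $S$ is connected and has more than one point, then $S^*=S$.

An \emph{analytic arc} is a non-constant map $\gamma:[0,1]\to\U$ that is real-analytic in a neighbourhood of $[0,1]$; we use the same word for its image. An \emph{edge} is the image of an open interval under a real-analytic embedding into $\U$. We will need the following consequence of the Weierstrass preparation theorem and Puiseux's theorem (see \cite{KP}).

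\smallskip
\noindent$(*)$ \emph{Let $f\not\equiv0$ be real-analytic near $z\in\U$, with $f(z)=0$. In a suitable closed neighbourhood of $z$, the zero set of $f$ consists of $z$ and of finitely many simple analytic arcs that start from $z$ and are otherwise disjoint. Each of them is an edge once its endpoints are removed.}

\section{Hitting several small sets}\label{hitting}

Fix a window $S$ and a non-polar compact set $A_0\subset S$, to be chosen in Section~\ref{positive}. We write $D,G_0,H_0,K_0$ for $D_{A_0},G_{A_0},H_{A_0},K_{A_0}$, and set
\[
\Pb_0=\Pb(\,\cdot\mid \Tc\cap A_0=\emptyset).
\]
Under $\Pb_0$, the law of $\Cc$ is reweighted by the positive factor $\prod_i(K_0/K)(x_i,y_i)$, and given $\Cc$ the paths are independent excursions in $D$. By \eqref{square}, this factor is at most $e^{-cX}$. Hence
\begin{equation}\label{expmoment}
\Eb_0[e^{cX}]<\infty .
\end{equation}

Orient the pairs of $\Cc$ using independent fair coins. For $k\ge1$, define a measure $\sigma_k$ on $(\partial\U)^{2k}$ by
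\[
\int\varphi\,d\sigma_k=\Eb_0\bigg[\sum_{i_1,\dots,i_k\text{ distinct}}
\frac{\varphi(x_{i_1},y_{i_1},\dots,x_{i_k},y_{i_k})}{K_0(x_{i_1},y_{i_1})\cdots K_0(x_{i_k},y_{i_k})}\bigg].
\]
It is finite by \eqref{expmoment}, because $1/K_0(x,y)\le C|x-y|^2$.

\begin{lemma}\label{moments}
The measures $(\sigma_k)_{k\ge1}$ determine the law of $\Cc$ under $\Pb$.
\end{lemma}

\begin{proof}
Let $\varphi\ge0$ be bounded, symmetric and zero near the diagonal. The $\sigma_k$ determine all the moments of $\sum_i\varphi(x_i,y_i)$ under $\Pb_0$. This sum is at most a constant times $X$, so by \eqref{expmoment} its moments determine its law. We thus know the Laplace functional of $\Cc$ under $\Pb_0$, and it only remains to undo the reweighting.
\end{proof}

Define on $D^{2k}$ the function
\[
F_k(u_1,v_1,\dots,u_k,v_k)=\int\prod_{l=1}^kH_0(u_l,x_l)H_0(v_l,y_l)\,d\sigma_k .
\]
It is unchanged if we permute the pairs $(u_l,v_l)$ or exchange $u_l$ and $v_l$. An \emph{itinerary} is a partition of $\{1,\dots,n\}$ into non-empty ordered lists (the lists themselves are not ranked). For distinct $z_1,\dots,z_n\in D$, set
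\begin{equation}\label{Mn}
M_n(z_1,\dots,z_n)=\sum_{\text{itineraries}}F_k(z_{a_1},z_{b_1},\dots,z_{a_k},z_{b_k})\prod_{i\sim j}G_0(z_i,z_j).
\end{equation}
Here $k$ is the number of lists, $a_l$ and $b_l$ are the first and last elements of the $l$-th list, and the product is over the $n-k$ pairs of indices that are neighbours in a list.

\begin{lemma}\label{npoint}
For distinct $z_1,\dots,z_n\in S^*\cap D$, the number $M_n(z_1,\dots,z_n)$ is determined by the law of $\Tc\cap S$.
\end{lemma}

\begin{proof}
Let $A_j$ be the intersection of $S$ with the closed disk of radius $\delta$ around $z_j$. Let $e_j$ be its equilibrium measure in $D$, and $c_j$ the mass of $e_j$. Then $c_j>0$, and $c_j\to0$ as $\delta\to0$. We will show that
\begin{equation}\label{limit}
M_n(z_1,\dots,z_n)=\lim_{\delta\to0}\frac{\Pb_0(\Tc\text{ hits each of }A_1,\dots,A_n)}{c_1\cdots c_n}.
\end{equation}
This proves the lemma, since $A_0,\dots,A_n$ are subsets of $S$.

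We start with one excursion. Brownian motion started from $w$ hits $A_j$ before leaving $D$ with probability $\int G_0(w,u)e_j(du)$. By Harnack's inequality, this equals $(1+o(1))c_jG_0(w,z_j)$, uniformly for $w$ outside a fixed neighbourhood of $z_j$. Similarly, $H_0(u,y)=(1+o(1))H_0(z_j,y)$ uniformly in $u\in A_j$ and $y\in\partial\U$.

Let $j_1,\dots,j_m$ be a sequence in which consecutive terms differ. We apply the strong Markov property to the $H_0(\cdot,y)$-transform started from $z$, and let $z\to x$. This shows that an excursion from $x$ to $y$ in $D$ visits $A_{j_1},\dots,A_{j_m}$ in this order with probability
\begin{equation}\label{order}
(1+o(1))\,c_{j_1}\cdots c_{j_m}\,
\frac{H_0(z_{j_1},x)\,G_0(z_{j_1},z_{j_2})\cdots G_0(z_{j_{m-1}},z_{j_m})\,H_0(z_{j_m},y)}{K_0(x,y)},
\end{equation}
uniformly in $x$ and $y$. In particular, this probability is $O(c_{j_1}\cdots c_{j_m}|x-y|^2)$.

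Now let $I\subset\{1,\dots,n\}$. If a path visits the sets $(A_j)_{j\in I}$ in two different orders, then it returns to one of them after its first visit to a later one. It therefore follows a sequence of length $|I|+1$ that contains all of $I$ and in which consecutive terms differ. Consequently, the probability of hitting all these sets is the sum of \eqref{order} over the orderings of $I$, up to an error $o(\prod_{j\in I}c_j)\,|x-y|^2$.

Let $N_j$ be the number of excursions that hit $A_j$. The product $N_1\cdots N_n$ counts $n$-tuples of excursions, which we sort according to which of their entries are equal. Since all the moments of $X$ are finite under $\Pb_0$, we obtain
\[
\Eb_0[N_1\cdots N_n]=c_1\cdots c_n\,\big(M_n(z_1,\dots,z_n)+o(1)\big).
\]
In the same way, $(N_l-1)N_1\cdots N_n$ counts $(n+1)$-tuples in which $A_l$ is assigned two different excursions, and its expectation is $O(c_l\,c_1\cdots c_n)$. Finally,
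\[
0\le N_1\cdots N_n-1_{\{N_1\ge1,\dots,N_n\ge1\}}\le\sum_{l=1}^n(N_l-1)N_1\cdots N_n,
\]
and \eqref{limit} follows.
\end{proof}

\section{Induction on the number of excursions}\label{induction}

In this section and the next, we consider two point processes that give the same law to $\Tc\cap S$. The symbols $\sigma_k$, $F_k$ and $M_n$ now denote the \emph{differences} between the objects attached to the two processes. Formula \eqref{Mn} still holds, by linearity. We know that $M_n$ vanishes at distinct points of $S^*\cap D$, and we want to show that all the $\sigma_k$ vanish.

The functions $F_k$ and $G_0(z,w)+\log|z-w|$ are locally bounded and harmonic in each variable, hence real-analytic. So $M_n$ is an \emph{admissible expression}, by which we mean a polynomial in the symbols $G_0(z_i,z_j)$, $i<j$, of degree at most one in each symbol, whose coefficients are real-analytic functions on $D^n$. If $P$ is admissible, we write $\partial_{ij}P$ for its formal derivative with respect to the symbol $G_0(z_i,z_j)$. This is again admissible. We say that $P$ \emph{vanishes on} a product of $n$ sets if its value is zero at all $n$-tuples of distinct points in this product.

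Since $\log r$ is not a quotient of two functions analytic at $0$, we have:

\smallskip
\noindent$(**)$ \emph{If $a$ and $b$ are analytic near $0$ and $a(r)+b(r)\log r=0$ for all small $r>0$, then $a$ and $b$ are identically zero near $0$.}

\begin{lemma}\label{logs}
Let $P$ be admissible. All the arcs below are analytic arcs in $D$.
\begin{enumerate}
\item[(a)] Fix all variables but one at distinct points, and let the remaining one be $\gamma(s)$. If $P=0$ for all $s$ in some open interval, then $P=0$ for all $s$ such that $\gamma(s)$ is not one of the fixed points.
\item[(b)] If $P$ vanishes on $\gamma_1\times\dots\times\gamma_n$ and if $\gamma_i$ intersects $\gamma_j$ for some $i\ne j$, then $\partial_{ij}P$ vanishes on $\gamma_1\times\dots\times\gamma_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The value of $P$ is analytic in $s$, except at the finitely many $s_0$ for which $\gamma(s_0)$ is one of the fixed points. Near such an $s_0$, only one symbol is singular, so that the value has the form $a(s)+b(s)\log|s-s_0|$ with $a$ and $b$ analytic. By $(**)$, if it vanishes on one side of $s_0$, then it vanishes on the other side too.

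(b) Let $z_*=\gamma_i(s_*)=\gamma_j(t_*)$. Fix the other $n-2$ variables on their arcs, at distinct points that differ from $z_*$, and put $z_i=\gamma_i(s)$ and $z_j=\gamma_j(t)$. Near $(s_*,t_*)$, we can write
\[
P=a(s,t)-b(s,t)\log|\gamma_i(s)-\gamma_j(t)|,
\]
where $a$ and $b$ are analytic and $b$ is the value of $\partial_{ij}P$.

Consider a ray from $(s_*,t_*)$ into $[0,1]^2$, parametrized linearly by $r\ge0$. The analytic function $\gamma_i(s)-\gamma_j(t)$ is not identically zero, and it vanishes at $(s_*,t_*)$. So, on all but finitely many rays, the logarithm equals $m\log r$ plus an analytic function of $r$, for some $m\ge1$. By $(**)$, $b$ vanishes on these rays near $r=0$. It therefore vanishes in a neighbourhood of $(s_*,t_*)$.

Applying (a) to $\partial_{ij}P$, first in $s$ and then in $t$, we find that $\partial_{ij}P=0$ for all $s$ and $t$ for which the $n$ points are distinct. The restriction that the other points differ from $z_*$ is removed by continuity.
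\end{proof}

We call a set $\Sigma\subset D$ \emph{linked} if any two of its points are joined by a finite chain of analytic arcs in $\Sigma$, each of which intersects the next one. Here is the key step.

\begin{lemma}\label{key}
Suppose that $\Sigma\subset D$ is linked, that $M_n$ vanishes on $\Sigma^n$ for all $n$, and that the only finite signed measure $\alpha$ on $\partial\U$ such that $H_0\alpha=0$ on $\Sigma$ is $\alpha=0$. Then the two processes give the same law to $\Cc$.
\end{lemma}

\begin{proof}
We show by induction on $k\ge1$ that $F_k=0$ on $\Sigma^{2k}$. Assume that this is known for all smaller values, and take $u_1,v_1,\dots,u_k,v_k\in\Sigma$. For each $l$, choose a chain of analytic arcs in $\Sigma$ whose first arc contains $u_l$ and whose last arc contains $v_l$. By repeating an arc, we may assume that each chain has at least two terms. Let $\gamma_1,\dots,\gamma_n$ be the list of the terms of all these chains, with repetitions. Let $L$ be the set of the $n-k$ pairs of indices that are consecutive in a chain.

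By repeated use of Lemma~\ref{logs}(b), the expression
\[
\Big(\prod_{\{i,j\}\in L}\partial_{ij}\Big)M_n
\]
vanishes on $\gamma_1\times\dots\times\gamma_n$. The itineraries that contribute to it are those in which all the pairs of $L$ are neighbours. Such an itinerary has at most $k$ lists. If it has fewer than $k$, then its contribution is zero by the induction hypothesis. If it has exactly $k$, then its lists are our $k$ chains, each read in one of its two directions.

The expression is therefore equal to $2^kF_k$, evaluated at the variables that belong to the first and last arcs of the chains. The parameters that give $n$ distinct points are dense in $[0,1]^n$, so by continuity $F_k(u_1,v_1,\dots,u_k,v_k)=0$. This completes the induction.

It remains to deduce that $\sigma_k=0$. Fix all the arguments of $F_k$ but the first one in $\Sigma$. As a function of the first argument, $F_k$ has the form $H_0\alpha$, and so $\alpha=0$. In other words, the integral that defines $F_k$ is still zero if the first kernel is replaced by any continuous function of $x_1$. Treating the other variables in turn, we see that $\sigma_k$ annihilates all products of continuous functions of one variable. Hence $\sigma_k=0$, and Lemma~\ref{moments} applies.
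\end{proof}

\section{Determining windows}\label{positive}

We now choose $A_0$ and $\Sigma$. The last assumption of Lemma~\ref{key} concerns $H_0$, whereas nodal sets are defined in terms of $H$. For one-dimensional windows, a reflection relates the two.

\begin{lemma}\label{reflection}
Suppose that $A_0$ is contained in an edge $e$, and that $H_0\alpha$ vanishes on a subarc of $e\setminus A_0$. Then $H_0\alpha=H\alpha$ in $D=\U\setminus A_0$, and $H\alpha=0$ on $e$.
\end{lemma}

\begin{proof}
Choose a closed subarc of $e$ whose interior contains $A_0$ and a piece of the given subarc. Its parametrization extends to a conformal map defined on a thin rectangle $N$ that is symmetric about the real axis. We work in this coordinate, so that $A_0\subset\R$ and $N\setminus A_0$ is connected.

Let $\eta_\alpha$ be the balayage measure on $A_0$, and put $h=H\alpha-G\eta_\alpha$, so that $h=H_0\alpha$ in $D$. The function $h(z)+h(\bar z)$ is harmonic in $N\setminus A_0$. It vanishes, together with its normal derivative, on a real interval, and it is therefore identically zero. Thus $h$ is odd under reflection, and so is its distributional Laplacian $2\pi\eta_\alpha$. But a measure carried by the real axis is even. Hence $\eta_\alpha=0$ and $h=H\alpha$. Finally, $H\alpha$ is analytic along $e$ and vanishes on a subarc, so it vanishes on $e$.
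\end{proof}

\subsection*{Windows that do not lie on analytic curves}

Suppose first that there is a point $z_0\in S^*$ with the following property: a real-analytic function in a disk around $z_0$ that vanishes at all the points of $S^*$ in this disk is identically zero. We show that $S$ is then determining.

Let $A_0$ be the intersection of $S$ with a small closed disk that is centred at another point of $S^*$ and does not contain $z_0$. Then $z_0\in D$. Fix distinct points $z_2,\dots,z_n$ in $(S^*\cap D)\setminus\{z_0\}$. The function $z_1\mapsto M_n$ is analytic in the connected set $D\setminus\{z_2,\dots,z_n\}$ and vanishes on $S^*$ near $z_0$. It is therefore identically zero. We can now fix $z_1$ anywhere in $D\setminus\{z_0\}$ and repeat the argument with $z_2$, and so on. By continuity, $M_n$ vanishes on $D^n$.

The set $\Sigma=D$ is linked. If $H_0\alpha=0$ in $D$, then $H\alpha=G\eta_\alpha$ near $\partial\U$. So $H\alpha$ tends to zero at the boundary, and $\alpha=0$. Lemma~\ref{key} applies.

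In the rest of this section, we can therefore assume that near each of its points, $S^*$ is contained in the zero set of a non-zero real-analytic function.

\subsection*{Proof of Theorem~\ref{main}(ii)}

By $(*)$ and compactness, $S$ is covered by finitely many edges. Since $S$ is not covered by finitely many nodal sets, one of these edges $e$ meets $S$ in a non-polar set and is not contained in a nodal set. Choose two disjoint closed subarcs $I$ and $\Sigma$ of $e$ that both meet $S$ in non-polar sets. Put $A_0=S\cap I$, and pick $z_0\in(S\cap\Sigma)^*$. Then $z_0$ is an accumulation point of $S^*\cap\Sigma$.

Fix distinct points $z_2,\dots,z_n$ in $(S^*\cap\Sigma)\setminus\{z_0\}$. As $z_1$ moves along $\Sigma$, the function $M_n$ is analytic near $z_0$, and its zeros accumulate at $z_0$. It thus vanishes near $z_0$, and then all along $\Sigma$ by Lemma~\ref{logs}(a). Treating the other variables one after the other as above, we see that $M_n$ vanishes on $\Sigma^n$.

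If $H_0\alpha=0$ on $\Sigma$, then $H\alpha=0$ on $e$ by Lemma~\ref{reflection}, and so $\alpha=0$ by the choice of $e$. Lemma~\ref{key} shows that $S$ is determining. \qed

\subsection*{Proof of Theorem~\ref{main}(iii)}

One implication is (i), which is proved in the next section. For the other one, let $S$ be connected and not covered by a nodal set. It then has more than one point, so that $S=S^*$.

Take $z\in S$, and consider the arcs given by $(*)$ at $z$. Each of them has an initial piece that is either contained in $S$, or meets $S$ only at $z$. Otherwise, we could find on this arc a point of $S$ between two points that are not in $S$. The part of $S$ between these two points would be open and closed in $S$, and would not contain $z$.

So $S$ is locally a finite star of analytic arcs. It follows that every connected relatively open subset of $S$ is linked. By compactness, it also follows that $S$ is a finite connected graph, whose open edges are edges in the sense of Section~\ref{prelim}.

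Such a graph has an edge $e$ that lies on a cycle or ends at a leaf. Let $A_0$ be a closed subarc of $e$. In the first case, put $\Sigma=S\setminus A_0$. In the second case, let $\Sigma$ be the component of $S\setminus A_0$ that does not contain that leaf. In both cases, $\Sigma$ is linked, it contains a subarc of $e$, and $S\subset\Sigma\cup\bar e$.

By Lemma~\ref{npoint}, $M_n$ vanishes on $\Sigma^n$. If $H_0\alpha=0$ on $\Sigma$, then Lemma~\ref{reflection} shows that $H\alpha=0$ on $\Sigma\cup e$. Hence $H\alpha=0$ on $S$, and $\alpha=0$. We conclude again with Lemma~\ref{key}. \qed

\section{Non-determining windows}\label{negative}

\subsection*{Proof of Theorem~\ref{main}(i)}

Suppose that $H\alpha=0$ on $S$ outside a polar set, where $\alpha=\alpha_+-\alpha_-\ne0$. Consider the two Poisson point processes with intensities $K\,(\alpha_\pm\otimes\lambda)$. For every compact $A\subset S$, \eqref{energy} gives
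\[
R_A(\alpha,\lambda)=\int H\alpha\,d\eta_\lambda=0 .
\]
By \eqref{poisson}, the two processes give the same law to $\Tc\cap S$. Their intensities on unordered pairs are different, because the double Poisson integral of $\alpha\otimes\lambda+\lambda\otimes\alpha$ is $H\alpha(z)+H\alpha(w)$, which is not identically zero. \qed

\subsection*{Proof of Theorem~\ref{main}(iv)}

We will find a quadratic identity that is satisfied by $R_A$ for all $A\subset S$, and then turn it into a pair of point processes.

\subsubsection*{The window}
Identify $\U$ with the strip $\{0<\Im z<\pi\}$ via $z\mapsto(e^z-i)/(e^z+i)$. The measure $\lambda$ then has density $1/(2\pi\cosh\Re x)$ on each boundary line. Let
\[
L_1=\{\Im z=\pi/6\},\qquad L_2=\{\Im z=5\pi/6\},
\]
and let $S$ be the union of a closed segment of $L_1$ and a closed segment of $L_2$. In the disk, these are two disjoint circular arcs.

A Poisson integral that vanishes on $S$ outside a polar set vanishes on $L_1\cup L_2$, by analyticity. It is $O(1/(1-|z|))$ in the disk, which means that it is $O(e^{|\Re z|})$ between the two lines. The Phragm\'en--Lindel\"of theorem in a strip of width $2\pi/3$ allows any exponential rate smaller than $3/2$, so this function is identically zero. Thus $S$ is not covered by a nodal set.

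\subsubsection*{Representing the Green's function between the two lines}
A Fourier transform in the horizontal direction shows that for $\Im z<\Im w$,
\[
G(z,w)=\int_\R\cos(\xi\Re(z-w))\,\frac{\sinh(\xi\Im z)\sinh(\xi(\pi-\Im w))}{\xi\sinh(\pi\xi)}\,d\xi .
\]
For $z$ and $w$ in the closed strip, define
\[
J(z,w)=\int_\R\cos(\xi\Re(z-w))\,\frac{\sinh(\xi\Im(w-z))}{\sinh(2\pi\xi/3)}\,\frac{\sinh^2(\pi\xi/6)}{\xi\sinh(\pi\xi)}\,d\xi .
\]
The integrand is $O(e^{-\pi|\xi|/3})$, uniformly in $z$ and $w$. So $J$ is harmonic in each variable, and it is bounded together with all its derivatives. By construction,
\begin{equation}\label{J}
J=G\ \text{ on }L_1\times L_2,\qquad J=-G\ \text{ on }L_2\times L_1,\qquad J=0\ \text{ on }L_1^2\cup L_2^2 .
\end{equation}
The function $J$ is the double Poisson integral of the measure $J\,(\lambda\otimes\lambda)$. On each of the four products of two boundary lines, the density of this measure is a Schwartz function on $\R^2$. Let us expand it in products of Hermite functions. The coefficients decay faster than any power, and the $L^1$ norms of the Hermite functions grow polynomially. We can therefore write
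\begin{equation}\label{nuclear}
J(z,w)=\sum_{n\ge1}\kappa_n\,Ha_n(z)\,Hb_n(w),\qquad\sum_{n\ge1}n^4|\kappa_n|<\infty,
\end{equation}
where $a_n$ and $b_n$ are absolutely continuous signed measures on $\partial\U$ of total variation at most $1$.

\subsubsection*{The quadratic identity}
The bounded harmonic functions $f=\Im z-5\pi/6$ and $g=\Im z-\pi/6$ can be written as $f=H\alpha$ and $g=H\beta$, with $\alpha$ and $\beta$ absolutely continuous. Note that $f=0$ on $L_2$ and $g=0$ on $L_1$.

Let $A\subset S$ be compact. Write $\eta_\alpha=\mu=\mu_1+\mu_2$ and $\eta_\beta=\nu=\nu_1+\nu_2$, where $\mu_j$ and $\nu_j$ are carried by $L_j$, and write $\langle\nu,\mu\rangle=\iint G\,d\nu\,d\mu$. Since $G\mu=f$ and $G\nu=g$ on $A$ outside a polar set,
\[
R_A(\alpha,\beta)=\int g\,d\mu_2=\langle\nu,\mu_2\rangle
\qquad\text{and}\qquad
0=\int f\,d\nu_2=\langle\nu_2,\mu\rangle .
\]
Subtracting, and then using \eqref{J}, \eqref{nuclear} and \eqref{energy}, we get
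\[
R_A(\alpha,\beta)=\langle\nu_1,\mu_2\rangle-\langle\nu_2,\mu_1\rangle
=\iint J(z,w)\,\nu(dz)\,\mu(dw)
=\sum_{n\ge1}\kappa_nR_A(a_n,\beta)R_A(b_n,\alpha).
\]
Put $q_0=\alpha\otimes\beta$, $q_{2n-1}=a_n\otimes\beta$ and $q_{2n}=b_n\otimes\alpha$. With $Y_j=\int R_A\,dq_j$, the identity reads
\begin{equation}\label{quadratic}
Y_0=\sum_{n\ge1}\kappa_nY_{2n-1}Y_{2n}.
\end{equation}

\subsubsection*{The two point processes}
Let $(\xi_j)_{j\ge0}$ be independent random variables with a common smooth density $\psi$ supported in $[-1,1]$. Put $\eps_j=(j+1)^{-2}$ and
\[
q=\sum_{j\ge0}\eps_j\big(|q_j|+\xi_jq_j\big).
\]
This is a random positive measure of bounded mass that does not charge the diagonal. The variables $s_j=\psi'(\xi_j)/\psi(\xi_j)$ are integrable and centred. Integration by parts gives
\[
\Eb[s_j\xi_j]=-1\qquad\text{and}\qquad\Eb[s_je^{-t\xi_j}]=t\,\Eb[e^{-t\xi_j}]\quad(t\in\R).
\]
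By \eqref{nuclear}, the random variable
\[
Q=\frac{s_0}{\eps_0}-\sum_{n\ge1}\kappa_n\,\frac{s_{2n-1}}{\eps_{2n-1}}\,\frac{s_{2n}}{\eps_{2n}}
\]
is integrable and centred. For every compact $A\subset S$, independence and \eqref{quadratic} give
\begin{equation}\label{cancel}
\Eb\Big[Q\,e^{-\int R_Adq}\Big]=\Big(Y_0-\sum_{n\ge1}\kappa_nY_{2n-1}Y_{2n}\Big)\,\Eb\Big[e^{-\int R_Adq}\Big]=0 .
\end{equation}
On the other hand, $\Eb[Q\,q]=-q_0$, since each term $s_{2n-1}s_{2n}\xi_j$ has mean zero. In particular $Q$ is not almost surely zero, and $\Eb[Q_+]=\Eb[Q_-]>0$.

Now sample $(\xi_j)$ under either of the two probability measures with densities $Q_\pm/\Eb[Q_\pm]$. Given $(\xi_j)$, let $\Cc$ be a Poisson point process of intensity $Kq$. By \eqref{poisson} and \eqref{cancel}, the two resulting processes give the same law to $\Tc\cap S$. Their mean measures differ by a non-zero multiple of $Kq_0$. This difference survives when we forget the order within the pairs, because $f(z)g(w)+g(z)f(w)$ is not identically zero. So they do not give the same law to $\Cc$. \qed

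\section{Some comments on Poisson processes, outer boundaries and higher dimensions}\label{comments}

The two processes that we have just constructed cannot be replaced by Poisson point processes.

\begin{proposition}
A window $S$ distinguishes between all Poisson point processes of Brownian excursions if and only if it is not covered by a nodal set.
\end{proposition}

\begin{proof}
The examples used for Theorem~\ref{main}(i) are Poissonian, so the condition is necessary. Conversely, the intensity of a Poisson point process with $X<\infty$ can be written as $Kq$, with $q$ finite and symmetric. By \eqref{poisson}, the law of $\Tc\cap S$ determines
\[
\int(R_{A_1}+R_{A_2}-R_{A_1\cup A_2})\,dq,
\]
which is the mean number of excursions that hit both $A_1$ and $A_2$. Take for $A_1$ and $A_2$ small pieces of $S$ near two distinct points $z_1,z_2\in S^*$. The one-excursion estimate in the proof of Lemma~\ref{npoint}, with $A_0=\emptyset$, shows that this mean is equivalent to
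\[
2c_1c_2\,G(z_1,z_2)\int H(z_1,x)H(z_2,y)\,dq .
\]
So the last integral is known on $S^*\times S^*$. Since $S^*$ is not contained in a nodal set, the last paragraph of the proof of Lemma~\ref{key} shows that this determines $q$.
\end{proof}

In conformal restriction theory, one looks at a trace from the outside. Let $O$ be the union of the components of $\overline\U\setminus\Tc$ that meet $\partial\U$. In contrast with a tiny interior window, this macroscopic observation is not sufficient.

\begin{proposition}
There are two point processes, each with eight excursions, that give the same law to $O$ and different laws to $\Cc$.
\end{proposition}

\begin{proof}
Consider the sets $A$ that are intersections of $\overline\U$ with finite unions of closed dyadic squares, and whose components all meet $\partial\U$. They form a countable family that is stable under unions, and $O$ is the union of those that $\Tc$ avoids. Their avoidance probabilities thus determine the law of $O$.

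Fix four points $x_1,\dots,x_4\in\partial\U$. Let $k_{ij}=K(x_i,x_j)P_{x_i,x_j}(\text{avoid }A)$, and put $a=k_{12}k_{34}$, $b=k_{13}k_{24}$ and $c=k_{14}k_{23}$. We claim that
\begin{equation}\label{ptolemy}
a^2b^2+b^2c^2+c^2a^2=2\,(a^2bc+ab^2c+abc^2).
\end{equation}
If at most one of $a,b,c$ is non-zero, this is clear. Otherwise, the four points are outside $A$ and on the boundary of the same component of $\U\setminus A$, which is simply connected. If $\phi$ maps it conformally onto $\U$, then
\[
k_{ij}=\frac{2|\phi'(x_i)\phi'(x_j)|}{|\phi(x_i)-\phi(x_j)|^2}.
\]
By Ptolemy's theorem, one of $a^{-1/2}$, $b^{-1/2}$, $c^{-1/2}$ is the sum of the other two, and \eqref{ptolemy} follows by squaring twice.

Each monomial in \eqref{ptolemy} is a product of eight factors $k_{ij}$, and so it describes a family of eight pairs, with repetitions. For each side of \eqref{ptolemy}, choose one of its three families, with probability proportional to the value of the monomial at $A=\emptyset$. This defines two laws of $\Cc$ with disjoint supports. By \eqref{ptolemy}, they have the same avoidance probabilities.
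\end{proof}

Finally, the method is not restricted to the plane.

\begin{proposition}
In the unit ball of $\R^d$, $d\ge3$, every closed ball $S$ of positive radius is determining for the point processes of Brownian excursions such that $\sum_i|x_i-y_i|^d<\infty$ almost surely.
\end{proposition}

\begin{proof}
The boundary kernel is now a multiple of $|x-y|^{-d}$, and Section~\ref{hitting} applies with $|x-y|^d$ in place of $|x-y|^2$. Take for $A_0$ a small ball inside $S$, and for $\Sigma$ an open ball in $S\setminus A_0$. As in Section~\ref{induction}, we consider differences, so that $M_{2k}$ vanishes on $\Sigma^{2k}$.

We apply $\partial_{12},\partial_{34},\dots,\partial_{2k-1,2k}$ in turn, and check that the expression still vanishes after each step. At the $l$-th step, fix all variables but $z=z_{2l-1}$, and put $w=z_{2l}$. Near $w$, we then have
\[
a(z)+b(z)|z-w|^{2-d}=0,
\]
where $a$ and $b$ are analytic and $b$ is the next derivative. Each term of $b$ contains $z$ in just one argument of one factor $G_0$ or $F_j$, so that $b$ is harmonic near $w$.

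If $b$ were not zero, the lowest term of its Taylor series at $w$ would be a non-zero harmonic polynomial, equal to a polynomial times $|z-w|^{d-2}$. For odd $d$, this is impossible because $|z-w|$ is not a rational function. For even $d$, it is impossible because a non-zero harmonic polynomial is never divisible by $|z-w|^2$. So $b=0$ near $w$, and then for all $z$ by analytic continuation.

After the last step, we are left with $2^kF_k$ plus terms that contain some $F_j$ with $j<k$. By induction, $F_k=0$ on $\Sigma^{2k}$ for all $k$. If $H_0\alpha$ vanishes on $\Sigma$, then it vanishes in $D$, and $\alpha=0$. We conclude as in Lemma~\ref{key}.
\end{proof}

\end{document}
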